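# Optimal sensing in the presence of speckle noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many linear measurements are needed to recover a compressible signal under speckle noise when the sensing matrix can be designed. The existing theory treats Gaussian matrices and signals bounded away from zero. There, an $n$-pixel signal with an $R$-bit description requires on the order of $\sqrt{nR}$ measurements in one look. We show that this growth with $n$ is a property of the matrix and not of the noise. For signals with peak-to-average intensity ratio $\kappa$, dark pixels included, the best single-look error over all $m\times n$ matrices is of order $\min\{1,\,R\kappa/n+R\log(2\kappa)/m\}$. With $L\le R/\epsilon$ looks through one matrix, an error $\epsilon\gtrsim R\kappa/n$ takes on the order of $\frac{R}{\epsilon\sqrt L}\log(2\kappa\min\{L,1/\epsilon\})$ measurements per look. We also find the least sensing energy under additive noise. One random matrix with at most two nonzero entries per column meets both limits for every compression code, while the lower bounds hold even for matrices tailored to the signal class. Recovery requires a single minimization of a separable cost.

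## I. Introduction

### A. Problem statement

A coherent imaging system sees each pixel multiplied by a random factor, called speckle. With $L$ looks at a signal $\mathbf x\in\mathbb R_+^n$, it records
$$
\mathbf y_\ell=AX\mathbf w_\ell+\mathbf z_\ell,\qquad \ell=1,\dots,L. \tag{1}
$$
Here $X=\operatorname{diag}(\mathbf x)$ and $A\in\mathbb R^{m\times n}$. The vectors $\mathbf w_\ell\sim\mathcal N(0,I_n)$ and $\mathbf z_\ell\sim\mathcal N(0,\sigma^2I_m)$ are independent.

Zhou, Jalali and Maleki [1] began the study of this model for $m<n$ and asked how few measurements permit accurate recovery. For Gaussian $A$, the answer is now known to grow like $\sqrt n$, even for classes of very small description length. This is far worse than compressed sensing under additive noise, and it raises four questions.

1. What is the smallest number of measurements over all sensing matrices?
2. How does it depend on the number of looks, and does changing the matrix between looks help?
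3. What is the cost of dark regions and bright spots?
4. Can the limit be reached without tailoring the matrix to the signals, and with a tractable recovery method?

Suppose that the intensities $x_i^2$ have mean at most $1$ and maximum at most $\kappa$, and that the signal has an $R$-bit description. For $R\kappa/n\lesssim\epsilon$ and $L\le R/\epsilon$, we prove that squared error of order $\epsilon$ per pixel can be guaranteed if and only if, up to absolute constants,
$$
m\gtrsim\frac{R}{\epsilon\sqrt L}\log\big(2\kappa\min\{L,1/\epsilon\}\big)
\qquad\text{and}\qquad
\mathrm E\|A\|_{\rm HS}^2\gtrsim\frac{\sigma^2R}{\epsilon\sqrt L}\log\frac\kappa\epsilon .
$$
For one look, errors much smaller than $R\kappa/n$ cannot be guaranteed even with $A=I_n$. The single-look problem of [1] is therefore settled at every accuracy.

### B. Related work

Maximum likelihood over the codebook of a compression code was analyzed in [1] and its correction. The resulting error is of order $\sqrt{R/m}$ when $m$ is proportional to $n$. Chen et al. [2] sharpened the analysis and allowed several looks.

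Xing, Jana and Maleki [3] found the minimax rate for Gaussian matrices. For $m\le n$, $\sigma^2\le n$ and classes of effective dimension $k$, it is $nk\log n/(m^2L)$, where $k\log n$ plays the role of $R$. Chen et al. [4] attained this rate by preconditioned gradient descent, whether or not the matrix changes between looks. Phase distortions are studied in [5]. The upper bounds in [1]–[4] for general signal classes assume entries in a fixed interval $[x_{\min},x_{\max}]$ with $x_{\min}>0$. None of these papers optimizes over the matrix.

Several of our ingredients come from other areas.

- Compressive multiplexing is known to suffer under photon noise [6]. Lower bounds for arbitrary matrices under additive noise appear in [7].
- Covariance sketching uses correlations between pairs of sensors to resolve more sources than there are sensors [8], [9]. The combination $m\sqrt L$ also governs support recovery with Gaussian matrices [10].
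- Hashing with random signs [11] and subsampling at geometric rates [12], [13] come from streaming algorithms.
- Our converse uses the exchange argument for leverage scores from [14].

### C. Notations and definitions

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. The intensity of pixel $i$ is $u_i=x_i^2$. The error of $\mathbf v\in\mathbb R^n$ is $D(\mathbf v)=\|\mathbf v-\mathbf x\|^2/n$. The function $\operatorname{clip}$ projects $\mathbb R$ onto $[-1,1]$.

The letters $C,c$ denote positive absolute constants that may change from line to line. The symbols $\lesssim$ and $\asymp$ hide such constants. In Theorem 3 and its proof, constants may depend on $x_{\min},x_{\max}$. Logarithms are natural.

### D. Paper organization

Section II explains the basic tradeoff in a simple case. Section III defines the signal classes. Section IV presents the matrix, the estimator and the main results, and Section V discusses computation. The proofs are in Section VI, and Section VII concludes.

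## II. An illustrative example

Let $\sigma=0$ and $\mathbf x\in[x_{\min},x_{\max}]^n$. Choose $d^2$ pixels, arrange them in a $d\times d$ array, and measure the sum along each horizontal and each vertical line. Let $Y_a,Y'_b\in\mathbb R^L$ collect the outputs of horizontal line $a$ and vertical line $b$ over the looks. These two lines share exactly one pixel $i$, so
$$
\hat u_i=\langle Y_a,Y'_b\rangle/L \tag{2}
$$
is unbiased for $u_i$. Its variance is of order $d^2/L$.

With $m$ detectors we can read about $md$ randomly chosen pixels in this way. Fitting a codeword to the values (2) gives an error of order
$$
\frac{R}{md}\Big(1+\frac{d^2}{L}\Big),
$$
where the first term accounts for the pixels that were not read. The best choice is $d\asymp\sqrt L$, which gives $R/(m\sqrt L)$. Reading all pixels forces $d\asymp n/m$ and gives the Gaussian rate $nR/(m^2L)$. Every pixel that enters a measurement brings its own noise, so it pays to leave most of them out.

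This scheme is inefficient at high contrast. If the energy sits in a fraction $1/\kappa$ of the pixels, a uniform sample spends most detectors on the others. Faint pixels, in turn, are masked by bright ones on the same line. Each brightness scale needs its own sampling rate, although we do not know in advance which pixel belongs to which scale.

## III. Structured signals

As in [1], [15], structure is described by a compression code. Its codebook $\mathcal C$ has at most $2^R$ elements, and its distortion at $\mathbf x$ is
$$
\delta=\min_{\mathbf v\in\mathcal C}D(\mathbf v).
$$
Throughout, $n\ge2$ and $R\ge C\log n$ for a sufficiently large absolute constant $C$. For $1\le\kappa\le n$, let
$$
\mathcal X_\kappa=\{\mathbf x\in[0,\sqrt\kappa]^n:\ \|\mathbf x\|^2\le n\}.
$$
The entries may be zero, and $\kappa$ may grow with $n$.

A *scheme* consists of a matrix $A$, possibly random, and an estimator $\hat{\mathbf x}$, possibly randomized, that knows $A$. It *attains accuracy* $\epsilon$ on a class $\mathcal Q$ if $\mathrm P(D(\hat{\mathbf x})\le\epsilon)\ge0.9$ for every $\mathbf x\in\mathcal Q$. For $\sigma=0$, define
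$$
\epsilon^*(\mathcal X)=\sup_{\mathcal Q\subset\mathcal X,\ |\mathcal Q|\le2^R}\ \inf\{\epsilon:\text{ a scheme with $m$ rows attains accuracy $\epsilon$ on }\mathcal Q\}.
$$
In this definition the matrix may depend on $\mathcal Q$.

## IV. Optimal sensing in the presence of speckle noise

### A. The proposed matrix and recovery optimization problem

Let $C_0$ be a large absolute constant, and assume
$$
C_0R\kappa/n\le\epsilon\le1/4,\qquad L\le R/\epsilon. \tag{3}
$$
Set $B=C_0R/\epsilon$ and $\eta=1/200$. The *levels* are the numbers $s\in\{\epsilon,2\epsilon,4\epsilon,\dots\}$ with $s\le\kappa$. For each level, define
$$
\bar s=\min\{1,s\},\qquad d_s=\max\{1,\lfloor\bar s\sqrt L\rfloor\},\qquad p_s=\frac{\eta Bs}{n},\qquad \nu_s=s\sqrt L .
$$
Level $s$ has $\lceil B\bar s/d_s^2\rceil$ arrays of $d_s\times d_s$ cells. Each horizontal or vertical line of an array is one row of $A$.

**The matrix.** Independently for each pixel $i$, choose a level $s_i=s$ with probability $p_s$, a uniformly random cell of that level, and a uniform sign $\zeta_i$. With the remaining probability the pixel is unused. This is well defined because $\sum_sp_s\le2\eta B\kappa/n\le1$. A cell may hold many pixels.

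Pixel $i$ enters its horizontal line with coefficient $1$ and its vertical line with coefficient $\zeta_i$. If $\sigma>0$, the rows of level $s$ are multiplied by $\sigma/\sqrt{\nu_s}$, and the estimator undoes this scaling. If $\sigma=0$, the estimator adds Gaussian noise of variance $\nu_s$ itself. In both cases, the line outputs $Y_a,Y'_b\in\mathbb R^L$ of level $s$ carry additive noise of variance $\nu_s$.

**The estimator.** For $U,V\in\mathbb R^L$, let
$$
\psi(U,V)=\operatorname{clip}\Big(\sqrt L\,\frac{\langle U,V\rangle}{\|U\|\|V\|}\Big).
$$
Draw an independent $\xi\sim\mathcal N(0,I_L)$ for each array. For a pixel $i$ in cell $(a,b)$ of that array, put
$$
Z_i(t)=\psi\big(Y_a+\sqrt t\,\xi,\ \sqrt t\,\xi-\zeta_iY'_b\big).
$$
This simulates a reference pixel of intensity $t$ in the same cell, with the opposite sign. We will see that the mean of $Z_i(t)$ has the sign of $t-u_i$, however bright the other pixels are. Define
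$$
\Lambda(\mathbf v)=\sum_{i\text{ used}}\frac1{s_i}\int_{s_i}^{2s_i}Z_i(t)\,\mathbf 1\{t\le v_i^2\}\,dt. \tag{4}
$$
The estimate is any $\hat{\mathbf x}\in\mathcal C$ with $\Lambda(\hat{\mathbf x})\le\min_{\mathcal C}\Lambda+R$.

### B. Main theoretical results

**Theorem 1 (achievability).** *Assume (3). The matrix above satisfies*
$$
m\le\frac{CR}{\epsilon\sqrt L}\log\big(2\kappa\min\{L,1/\epsilon\}\big)
\quad\text{and, if }\sigma>0,\quad
\mathrm E\|A\|_{\rm HS}^2\le\frac{C\sigma^2R}{\epsilon\sqrt L}\log\frac\kappa\epsilon .
$$
*For every codebook $\mathcal C\subset[0,\sqrt\kappa]^n$ with $|\mathcal C|\le2^R$ and every $\mathbf x\in\mathcal X_\kappa$,*
$$
\frac1n\|\hat{\mathbf x}-\mathbf x\|^2\le C(\epsilon+\delta)
$$
*with probability at least $1-e^{-R'}$, where $R'=R\min\{1,1/(\epsilon\sqrt L)\}\ge\sqrt R$.*

**Theorem 2 (converse).** *Let $R\kappa/n\le\epsilon\le1/4$ and $L\ge1$. There is a class $\mathcal Q\subset\mathcal X_\kappa$ with $|\mathcal Q|\le2^R$ such that every scheme attaining accuracy $\epsilon/800$ on $\mathcal Q$ satisfies*
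$$
m\ge\frac{cR}{\epsilon\sqrt L}\log\big(2\kappa\min\{L,1/\epsilon\}\big)
\qquad\text{and}\qquad
\mathrm E\|A\|_{\rm HS}^2\ge\frac{c\sigma^2R}{\epsilon\sqrt L}\log\frac\kappa\epsilon .
$$

**Remark 1.** At bounded contrast, the Gaussian rate of [3] calls for about $\sqrt{nR/(\epsilon L)}$ measurements. Apart from its logarithm, Theorem 1 saves a factor $\sqrt{n\epsilon/R}$. The saving does not come from large entries. The energy bound is at most $C\sigma^2\log(1/\epsilon)$ times the bound on $m$, whereas a standard Gaussian matrix spends energy $n$ per row.

For the single-look model of [1], the answer holds for every $m$.

**Corollary 1.** *For $L=1$ and all $m\ge1$,*
$$
\epsilon^*(\mathcal X_\kappa)\asymp\min\Big\{1,\ \frac{R\kappa}{n}+\frac{R\log(2\kappa)}{m}\Big\}.
$$

Whether different matrices in different looks can help was asked in [3]. For Gaussian matrices the rate does not change [4]. For optimal matrices, the gain from $L$ looks improves from $\sqrt L$ to $L$.

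**Corollary 2.** *Let $\sigma=0$, $m\ge2$ and $C_0R\kappa/n\le\epsilon\le1/4$. Allow a different $m\times n$ matrix in each look, all chosen in advance. If $mL\ge CR\log(2\kappa)/\epsilon$, then accuracy $C\epsilon$ is attainable on every class of at most $2^R$ signals in $\mathcal X_\kappa$. On some such class, accuracy $\epsilon/800$ requires $mL\ge cR\log(2\kappa)/\epsilon$.*

For the signals considered in [1]–[4], the logarithm disappears and the restriction on $\epsilon$ can be dropped.

**Theorem 3 (bounded contrast).** *Fix $0<x_{\min}<x_{\max}$. If $R\le n$, $m\le n$ and $L\le m^2$, then*
$$
\epsilon^*\big([x_{\min},x_{\max}]^n\big)\asymp\min\Big\{1,\ \frac{R}{m\sqrt L},\ \frac{nR}{m^2L}\Big\}.
$$

**Remark 2.** The last term is the Gaussian rate. It is therefore optimal over all matrices when $m\sqrt L\gtrsim n$. Otherwise it exceeds the middle term by the factor $n/(m\sqrt L)$.

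## V. Recovery algorithm

The cost (4) has the form $\sum_i\phi_i(v_i)$, and $\phi_i$ depends on the data through six inner products. No matrix inversion is needed.

An equation $Z_i(t)=z$ with $|z|<1$ implies a quartic equation in $\sqrt t$. Hence the total variation of $Z_i$ is bounded by an absolute constant. A Riemann sum with $Cn$ points then evaluates $\phi_i$ within $1/n$, which is enough for the tolerance allowed in the definition of $\hat{\mathbf x}$.

The method is therefore efficient whenever separable costs can be minimized efficiently over the codebook. As an example, take the piecewise constant signals of [1], with at most $k$ pieces and lying in $\mathcal X_\kappa$. Let the codewords have at most $k$ pieces, with values among the $q\le n$ multiples of $\sqrt\epsilon$ in $[0,\sqrt\kappa]$. Then $\delta\le\epsilon$, and we may take $R=Ck\log n$.

Once the $\phi_i$ are tabulated, dynamic programming over the position, the number of pieces used and the current value minimizes (4) in $O(nkq)$ steps. Under (3), a single look with
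$$
m=O\big(k\log n\,\log(2\kappa)/\epsilon\big)
$$
measurements thus gives error $O(\epsilon)$ in polynomial time. For a general codebook, no efficiency is claimed.

## VI. Proofs

### A. Preliminaries

We use four standard facts.

**Fact 1** ([16]). Let $S$ be a sum of independent $[0,1]$-valued variables with mean $\mu\le\bar\mu$. Then
$$
\mathrm Ee^S\le e^{2\mu},\qquad \mathrm P(S\ge2\bar\mu)\le e^{-\bar\mu/3},\qquad \mathrm P(S\le\mu/2)\le e^{-\mu/8}.
$$
The same bounds hold for sampling without replacement.

**Fact 2** (negative association [17]). Suppose that items are placed independently, each in at most one cell. If $f_e\ge0$ is a nondecreasing function of the set of items in cell $e$, then $\mathrm E\prod_ef_e\le\prod_e\mathrm Ef_e$.

**Fact 3** ([18]).

- A $K$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\|f-\mathrm Ef\|_{\psi_2}\le CK$.
- For $k\le L$, the singular values of an $L\times k$ standard Gaussian matrix lie within $\sqrt k+t$ of $\sqrt L$ with probability at least $1-2e^{-t^2/2}$.
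- If $\mathbf g\sim\mathcal N(0,\Sigma)$, then $\mathbf g^TM\mathbf g$ lies within $C\|\Sigma\|(\|M\|_{\rm HS}\sqrt t+\|M\|t)$ of its mean with probability at least $1-2e^{-t}$.

**Fact 4** (the VC bound of [19] and the uniform law of large numbers [18]). For each $\pi$ in a finite set, let $P_\pi$ be a polynomial of degree at most $r$ in $p$ real variables. If $\pi,\pi_1,\dots,\pi_M$ are i.i.d., then
$$
\mathrm E\sup_\theta\Big|\frac1M\sum_{l=1}^M\mathbf 1\{P_{\pi_l}(\theta)>0\}-\mathrm P(P_\pi(\theta)>0)\Big|\le C\sqrt{\frac{p\log(2r)}M}.
$$

**Lemma 1.** *If $\Sigma_1,\Sigma_2\succeq\Sigma_0\succ0$, then*
$$
\mathrm{TV}\big(\mathcal N(0,\Sigma_1)^{\otimes L},\mathcal N(0,\Sigma_2)^{\otimes L}\big)^2\le\frac L8\big\|\Sigma_0^{-1/2}(\Sigma_1-\Sigma_2)\Sigma_0^{-1/2}\big\|_{\rm HS}^2 .
$$

*Proof.* Put $\Delta=\Sigma_1-\Sigma_2$. The two Kullback–Leibler divergences sum to $\frac L2\operatorname{Tr}(\Sigma_1^{-1}\Delta\Sigma_2^{-1}\Delta)$. Replacing each inverse by $\Sigma_0^{-1}$ can only increase this trace. Apply Pinsker's inequality to the smaller divergence. ∎

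**Lemma 2.** *Let $\nu=s\sqrt L$ and $\alpha,\beta\ge\nu$. Let $(U_\ell,V_\ell)_{\ell\le L}$ be i.i.d. centered Gaussian pairs with variances $\alpha,\beta$ and covariance $\gamma$, and put $F(\gamma)=\mathrm E\psi(U,V)$. Restrict $\gamma$ to the symmetric interval on which the covariance matrix is $\succeq\nu I$. Then $F$ is odd, and for $\gamma'\le\gamma$,*
$$
0\le F(\gamma)-F(\gamma')\le(\gamma-\gamma')/s .
$$
*If also $\alpha,\beta\le9\nu$ and $|\gamma|,|\gamma'|\le6s$, then $F(\gamma)-F(\gamma')\ge c(\gamma-\gamma')/s$.*

*Proof.* Replacing $V$ by $-V$ shows that $F$ is odd. The upper bound follows from Lemma 1 with $\Sigma_0=\nu I$, since $|\psi|\le1$.

Put $\theta=\gamma/\sqrt{\alpha\beta-\gamma^2}$. Up to a positive factor, $V$ equals $\theta U/\sqrt\alpha$ plus an independent standard Gaussian vector. Splitting that vector along $U$ and its orthogonal complement gives
$$
F=\mathrm E\,h(\theta\chi_L+g),\qquad h(z)=\mathrm E\operatorname{clip}\Big(\frac{\sqrt L\,z}{\sqrt{z^2+\chi_{L-1}^2}}\Big).
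$$
Here $g\sim\mathcal N(0,1)$ and the chi variables are independent, and $\chi_0=0$. The function $h$ is odd and nondecreasing, so $F$ is nondecreasing.

Since $\chi_{L-1}^2\le2(L-1)$ with probability at least $1/2$, we have $h(1)\ge1/3$. With $\varphi$ the standard normal density,
$$
\frac{d}{da}\mathrm E\,h(a+g)=\int\varphi(z-a)\,dh(z)\ge\tfrac23\varphi(|a|+1).
$$
If $|\gamma|\le6s$, then $|\theta|\le|\gamma|/\nu\le6/\sqrt L$, and so
$$
\frac{dF}{d\theta}\ge\tfrac23\,\mathrm E\big[\chi_L\,\varphi(6\chi_L/\sqrt L+1)\big]\ge c\sqrt L .
$$
Finally, $d\theta/d\gamma\ge(\alpha\beta)^{-1/2}\ge1/(9s\sqrt L)$. ∎

Let $\mathcal H$ denote the placement of the pixels in cells, without the signs. The $d^2$ cells of an array share only $2d$ detectors. The next lemma shows that their statistics nevertheless concentrate as if they were independent.

**Lemma 3.** *Fix $\mathcal H$. For each used pixel, let $g_i:[s_i,2s_i]\to[-1,1]$ be measurable. For each cell $e$, let $W_e\ge\sum_{i\in e}s_i^{-1}\int|g_i|$. Then $f=\sum_is_i^{-1}\int g_i(t)Z_i(t)\,dt$ satisfies*
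$$
\mathrm E\big[e^{\lambda(f-\mathrm E[f|\mathcal H])}\,\big|\,\mathcal H\big]\le\exp\Big(C\lambda^2\sum_eW_e^2\Big)\qquad\text{for all }\lambda\in\mathbb R .
$$

*Proof.* Given $\mathcal H$, distinct arrays are independent. It suffices to treat one array, of level $s$ and side $d\le\sqrt L$. Put $w^2=\sum_{a,b}W_{ab}^2$. Then $|f|\le\sum_{a,b}W_{ab}\le\sqrt L\,w$.

The variances of the line outputs do not depend on the signs. The covariance of $Y_a$ and $Y'_b$ depends only on the signs in cell $(a,b)$. Hence $\mathrm E[f|\mathcal H,\zeta]$ is a sum of independent terms bounded by the $W_{ab}$, and Hoeffding's lemma applies to it. It remains to fix the signs and show that $\|f-\mathrm Ef\|_{\psi_2}\le Cw$.

There is an $L\times(2d+1)$ standard Gaussian matrix $G$ such that $\xi=Ge_0$ and such that $Y_a,Y'_b$ are fixed positive multiples of $Ge_a,Ge'_b$. Here $e'_0=e_0$, and each of the systems $(e_0,\dots,e_d)$ and $(e'_0,\dots,e'_d)$ is orthonormal, because parallel lines have independent outputs. With $\Gamma=G^TG/L$,
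$$
Z_i(t)=\operatorname{clip}(\sqrt L\,r),\qquad r=\frac{p^T\Gamma q}{\sqrt{p^T\Gamma p\;q^T\Gamma q}} .
$$
The unit vectors $p\in\operatorname{span}(e_a,e_0)$ and $q\in\operatorname{span}(e'_b,e_0)$ depend on $i$ and $t$. Their $e_0$-coordinates are at most $\sqrt{t/\nu_s}\le\sqrt{2/d}$.

Let $\Gamma,\Gamma'$ lie in the convex set $\mathcal K=\{\frac14I\preceq\Gamma\preceq4I\}$, and put $\Delta=\Gamma-\Gamma'$. Along the segment between them, $|\dot r|\le4|p^T\Delta q|+4|r|\|\Delta\|$. The clipped value is constant where $|r|>L^{-1/2}$. So $Z_i(t)$ changes by at most $4\sqrt L\,M_{ab}+4\|\Delta\|$, where
$$
M_{ab}=|\Delta_{ab}|+\sqrt{2/d}\,\big(|\Delta_{a0}|+|\Delta_{0b}|\big)+(2/d)|\Delta_{00}|,\qquad\Delta_{ab}=e_a^T\Delta e'_b .
$$
By orthonormality, $\sum_{a,b\ge1}M_{ab}^2\le16\|\Delta\|_{\rm HS}^2$. The Cauchy–Schwarz inequality now shows that $f$ changes by at most $20\sqrt L\,w\|\Delta\|_{\rm HS}$. Moreover, $\|\Delta\|_{\rm HS}\le4\|G-G'\|_{\rm HS}/\sqrt L$. Thus $f$ is $80w$-Lipschitz on $\mathcal G=\{G:\Gamma\in\mathcal K\}$.

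Extend $f|_{\mathcal G}$ to an $80w$-Lipschitz function $\tilde f$ on all matrices, with $|\tilde f|\le\sqrt L\,w$. (Take $\tilde f=0$ if $\mathcal G$ is empty.) Fact 3 gives $\|\tilde f-\mathrm E\tilde f\|_{\psi_2}\le Cw$. Since $2d+1\le3\sqrt L$, it also gives $\mathrm P(\mathcal G^c)\le Ce^{-cL}$, a bound that is trivial for bounded $L$. Therefore $|f-\tilde f|\le2\sqrt L\,w\,\mathbf 1_{\mathcal G^c}$ has $\psi_2$-norm at most $Cw$. ∎

The last preliminary is a form of Assouad's lemma [20].

**Lemma 4.** *Let the signal be $\mathbf x^{\pi,\beta}$, where $\pi$ is random and $\beta\in\{0,1\}^k$ is uniform and independent of $\pi$. Suppose that for each $\pi$ there are disjoint pixel sets $P_1,\dots,P_k$ with the following property: the restriction of the signal to $P_j$ depends on $\beta$ only through $\beta_j$, and its two versions are at squared distance at least $\Delta$.*

*Call $(\pi,j)$ hidden if flipping $\beta_j$ always changes the law of the data by at most $1/8$ in total variation. Suppose that, for $j$ uniform, $(\pi,j)$ is hidden with probability at least $7/8$. Then every estimator has $\|\hat{\mathbf x}-\mathbf x\|^2\ge k\Delta/32$ with probability at least $1/4$.*

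*Proof.* Given $\pi$, guess $\beta_j$ by the version nearer to $\hat{\mathbf x}$ on $P_j$. A hidden bit is guessed wrongly with probability at least $7/16$, so the expected fraction of wrong bits exceeds $3/8$. Hence this fraction is at least $1/8$ with probability at least $1/4$. Each wrong bit contributes at least $\Delta/4$ to the squared error. ∎

### B. Proof of Theorem 1

**Step 1: size and energy.** We have $d_s^2\le B\bar s$, because $B\epsilon\ge1$ and $L\le B$. So level $s$ has between $B\bar s$ and $2B\bar s$ cells. Put
$$
b_s=B\min\{s,L^{-1/2}\}.
$$
Since $\frac12\max\{1,\bar s\sqrt L\}\le d_s\le\max\{1,\bar s\sqrt L\}$, the level has between $b_s$ and $4b_s$ lines in each direction. Hence $m\le8\sum_sb_s$.

The levels below $L^{-1/2}$ contribute at most $2BL^{-1/2}$ to this sum. There are at most $1+\log_2(\kappa\min\{\sqrt L,1/\epsilon\})$ other levels, and each contributes $BL^{-1/2}$. This gives the bound on $m$. For $\sigma>0$, each level contributes $2np_s\sigma^2/\nu_s=2\eta B\sigma^2/\sqrt L$ to $\mathrm E\|A\|_{\rm HS}^2$, which gives the energy bound.

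In Steps 2–5, no constant depends on $C_0$.

**Step 2: the mean of one comparison.** Let pixel $i$ lie in cell $e$ of level $s$, and let $t\in[s,2s]$. Given $\mathcal H$ and the signs, the two arguments of $\psi$ in $Z_i(t)$ have a covariance matrix $\succeq\nu_sI$ in each look. Their variances do not depend on the signs, and their covariance is
$$
t-u_i+\vartheta,\qquad\vartheta=-\zeta_i\sum_{k\in e,\,k\ne i}\zeta_ku_k .
$$
The variable $\vartheta$ is symmetric and $F$ is odd, so
$$
\mathrm E[Z_i(t)|\mathcal H]=\tfrac12\mathrm E\big[F(\vartheta+(t-u_i))-F(\vartheta-(t-u_i))\,\big|\,\mathcal H\big].
$$
By Lemma 2,
$$
0\le\operatorname{sign}(t-u_i)\,\mathrm E[Z_i(t)|\mathcal H]\le\min\{1,|t-u_i|/s\}. \tag{5}
$$

Call $i$ *clean* if the other pixels have total intensity at most $2s$ in its cell and at most $2\nu_s$ in each of its two lines. If $i$ is clean and $u_i\le4s$, both variances are at most $9\nu_s$, and both arguments of $F$ are at most $6s$ in modulus. In that case
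$$
\big|\mathrm E[Z_i(t)|\mathcal H]\big|\ge c|t-u_i|/s . \tag{6}
$$

**Step 3: relating the levels to the squared error.** Fix $\mathbf v\in\mathcal C$ and write $D=D(\mathbf v)$. Let $J_i$ be the interval between $u_i$ and $v_i^2$. Put
$$
f=\Lambda(\mathbf v)-\Lambda(\mathbf x),\qquad\mu=\mathrm E[f|\mathcal H].
$$
By (5),
$$
\mu=\sum_{i\text{ used}}\frac1{s_i}\int_{J_i\cap[s_i,2s_i]}\big|\mathrm E[Z_i(t)|\mathcal H]\big|\,dt. \tag{7}
$$

For upper bounds, let $\omega_{is}=\min\{1,|J_i|/s\}$ if $J_i$ meets $[s,2s]$, and $\omega_{is}=0$ otherwise. Let $M_i=\max\{u_i,v_i^2\}$. Only levels $s\le M_i$ contribute.

- If $|J_i|\ge M_i/2$, then $\sum_ss\,\omega_{is}^2\le2M_i$.
- Otherwise all contributing levels exceed $M_i/4$, so their reciprocals sum to at most $8/M_i$.

In both cases $\sum_ss\,\omega_{is}^2\le8|J_i|^2/M_i\le32(x_i-v_i)^2$. (The sum is zero if $M_i=0$.) Therefore
$$
\sum_{i,s}p_s\omega_{is}^2\le BD. \tag{8}
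$$
By (5) and (7), $\mu\le\sum_{i\text{ used}}\omega_{i,s_i}^2$. Fact 1 then gives
$$
\mathrm P(\mu>3B\bar D)\le e^{-B\bar D}\qquad\text{for every }\bar D\ge D. \tag{9}
$$

For lower bounds, let $\tilde x_i=\max\{x_i,\sqrt\epsilon\}$ and $\tilde v_i=\max\{v_i,\sqrt\epsilon\}$. Let $T_i$ be the interval between $\tilde x_i^2$ and $(\tilde x_i^2+\tilde v_i^2)/2$. Unless it is a single point, $T_i\subset J_i\cap[\epsilon,\kappa]$. Define
$$
q_{is}=\frac1s\int_{T_i\cap[s,2s]}\min\{1,|t-u_i|/s\}\,dt\in[0,1].
$$
Every $t\in T_i$ satisfies $u_i\le2t$, so $q_{is}>0$ implies $u_i\le4s$. By (6) and (7),
$$
\mu\ge c\sum_{i\text{ clean}}q_{i,s_i}. \tag{10}
$$

The integrand in $q_{is}$ is at least $|t-\tilde x_i^2|/\max\{\tilde x_i^2,\tilde v_i^2\}$, and the intervals $[s,2s]$ cover $T_i$. Hence $\sum_ssq_{is}\ge(\tilde x_i-\tilde v_i)^2/8$. Also $|\tilde x_i-\tilde v_i|\ge|x_i-v_i|-\sqrt\epsilon$. For $D\ge4\epsilon$, it follows that
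$$
S:=\sum_{i,s}p_sq_{is}\ge\frac{\eta B}8(\sqrt D-\sqrt\epsilon)^2\ge\frac{\eta BD}{32}. \tag{11}
$$

**Step 4: clean pixels carry a fixed share of the weight.** Let $\mathcal E$ be the event that, at every level $s$,
$$
\sum_{i:\,s_i=s}\min\{1,u_i/s\}\le2\eta B\bar s,\qquad\sum_{i:\,s_i=s}\min\{1,u_i/\nu_s\}\le2\eta b_s .
$$
This event does not involve $\mathbf v$. Since $\sum_iu_i\le n$, the two sums have means at most $\eta B\bar s$ and $\eta b_s$. We have $B\bar s\ge b_s\ge C_0R'$, and the number of levels is at most $1+\log_2n\le R\le R'^2$. By Fact 1,
$$
\mathrm P(\mathcal E^c)\le2R'^2e^{-\eta C_0R'/3}. \tag{12}
$$

Say that a set of pixels *crowds* a cell of level $s$ if it puts intensity more than $s$ in the cell, or more than $\nu_s$ in one of the cell's two lines. On $\mathcal E$, any set of pixels crowds at most a fraction $6\eta$ of the cells of each level.

Reveal the placements in the order $1,\dots,n$. Set $X_i=q_{i,s_i}$ if both of the following hold, and $X_i=0$ otherwise:

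- pixel $i$ lands in a cell crowded by its predecessors;
- those predecessors crowd at most a fraction $6\eta$ of the cells of that level.

Given the earlier placements, $e^{X_i}$ has mean at most $1+12\eta\sum_sp_sq_{is}$. Hence
$$
\mathrm P\Big(\sum_iX_i\ge S/8\Big)\le e^{12\eta S-S/8}\le e^{-S/16}.
$$
The same bound holds for the reverse order. By Fact 1, $\sum_{i\text{ used}}q_{i,s_i}\ge S/2$ except with probability $e^{-S/8}$.

A pixel is clean if its cell is crowded neither by its predecessors nor by its successors. So on $\mathcal E$, outside these three exceptional events, the sum in (10) is at least $S/4$. By (11), there is an absolute constant $c_1\in(0,1]$ such that
$$
\mathrm P\big(\{\mu<c_1BD\}\cap\mathcal E\big)\le3e^{-cBD}\qquad\text{if }D\ge4\epsilon. \tag{13}
$$

**Step 5: fluctuations.** Let $\bar D\ge\max\{D,\epsilon\}$ and $K=1+\bar D$. For a cell $e$ of level $s$, put $W_e=\sum_{i\in e}\omega_{is}$.

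Fix $\lambda>0$. Apply Lemma 3 to the cells with $\lambda W_e\le1$. Each other cell contributes at most $2W_e$ to $|f-\mu|$. With $\phi(z)=\min\{z,z^2\}$ and an absolute constant $C_1$, Fact 2 gives
$$
\mathrm Ee^{\pm\lambda(f-\mu)}\le\mathrm E\prod_ee^{C_1\phi(\lambda W_e)}\le\prod_e\Big(1+C_1\lambda^2\,\mathrm E\big[W_e^2e^{C_1\lambda W_e}\big]\Big). \tag{14}
$$

A given cell of level $s$ receives each pixel independently, with a probability $\rho\le\eta\max\{1,s\}/n$. If $\omega_{is}>0$, then $M_i\ge s$. Since $\|\mathbf x\|^2+\|\mathbf v\|^2\le(3+2D)n$, the number $n_s$ of such pixels is at most $(3+2D)n/\max\{1,s\}$. Thus $\rho n_s\le K$.

Suppose that $a=C_1\lambda\le1/K$. Then $\mathrm Ee^{aW_e}\le e^{2a\rho n_s}\le e^2$. Tilting the law by $e^{aW_e}$ keeps the inclusions independent, with probabilities at most $3\rho$. By the Cauchy–Schwarz inequality,
$$
\mathrm E\big[W_e^2e^{aW_e}\big]\le C\Big(\rho\sum_i\omega_{is}^2+\Big(\rho\sum_i\omega_{is}\Big)^2\Big)\le CK\rho\sum_i\omega_{is}^2 .
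$$
By (8), the right side of (14) is at most $\exp(C\lambda^2KB\bar D)$. Taking $\lambda=c/K$ with $c$ small, and using $\bar D/K\ge\epsilon/2$, we obtain
$$
\mathrm P\big(|f-\mu|>c_1B\bar D/2\big)\le2e^{-cB\epsilon}. \tag{15}
$$

**Step 6: conclusion.** Apply (9) and (15) to a nearest codeword $\mathbf v^*$, with $\bar D=\delta+\epsilon$. Apply (13) and (15) to every codeword $\mathbf v$ with $D(\mathbf v)\ge4\epsilon$, with $\bar D=D(\mathbf v)$. Outside an event of probability at most $\mathrm P(\mathcal E^c)+8\cdot2^Re^{-cC_0R}$,
$$
\Lambda(\mathbf v^*)-\Lambda(\mathbf x)\le4B(\delta+\epsilon),\qquad\Lambda(\mathbf v)-\Lambda(\mathbf x)\ge c_1BD(\mathbf v)/2
$$
for all these $\mathbf v$. By (12), that probability is at most $e^{-R'}$ when $C_0$ is large.

Since $\Lambda(\hat{\mathbf x})\le\Lambda(\mathbf v^*)+R$ and $R\le B\epsilon$, we conclude that $D(\hat{\mathbf x})\le10(\delta+\epsilon)/c_1$. ∎

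### C. Proof of Theorem 2

We hide bits in small patches whose location and brightness are unknown. The key inequality is (17), which says that each column of $A$ serves essentially one brightness scale.

Put $k=\lfloor R/4\rfloor$. Fix $f>0$, $g\ge0$, and a finite set $\mathcal S$ of positive numbers whose ratios are powers of two. For each $s\in\mathcal S$, fix an integer $q_s$ with $1\le q_s\le n/(4k)$. Let $\tau=\max_ssq_s$.

A random *scene* $\pi$ consists of:

- a uniform $s\in\mathcal S$;
- an independent, uniformly random set $T$ of $\lfloor n/2\rfloor$ pixels;
- uniformly random disjoint sets $P_j^0,P_j^1\subset T^c$, for $j\le k$, each of size $q_s$.

For $\beta\in\{0,1\}^k$, let $\mathbf x^{\pi,\beta}$ have the intensity vector
$$
f\mathbf 1+g\mathbf 1_T+s\sum_{j=1}^k\mathbf 1_{P_j^{\beta_j}} .
$$

**Lemma 5.** *There is a prior, supported on at most $2^{R-1}$ of these signals, with the following property. Let $A$ be any deterministic matrix satisfying one of*

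1. $\tau\sqrt L\,m\le cn|\mathcal S|$, *with $g=1/4$ and $\min\mathcal S\ge1/(2\sqrt L)$;*
2. $\tau\sqrt L\,\|A\|_{\rm HS}^2\le c\sigma^2n|\mathcal S|$, *with $\sigma>0$;*
3. $\tau\sqrt L\,m\le cfn|\mathcal S|$.

*Then every estimator satisfies, with probability at least $1/4$,*
$$
D(\hat{\mathbf x})\ge\frac k{16n}\min_{s\in\mathcal S}q_s\big(\sqrt{f+s}-\sqrt f\big)^2 .
$$

*Proof.* **Reduction to square matrices.** Replace $A$ by the $n\times n$ matrix $(A^TA)^{1/2}$, which has the same rank and Hilbert–Schmidt norm. Give the additive noise covariance $N$, where $N=\sigma^2I$ in case 2 and $N$ is the projection onto $\ker A$ otherwise. By the polar decomposition, the original data can be simulated from the new data. It therefore suffices to treat the new experiment.

Every covariance matrix in the scene dominates
$$
\Sigma_0=A\operatorname{diag}(f\mathbf 1+g\mathbf 1_T)A^T+N\succ0 .
$$
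Let $\mathbf a_i$ be the columns of $A$. Put $G_{ii'}=\mathbf a_i^T\Sigma_0^{-1}\mathbf a_{i'}$ and $\lambda_i=G_{ii}$.

**One random scene.** Let $P_j=P_j^0\cup P_j^1$ and $\mathbf h=\mathbf 1_{P_j^1}-\mathbf 1_{P_j^0}$. By Lemma 1, $(\pi,j)$ is hidden whenever
$$
Q_j:=Ls^2\sum_{i,i'}h_ih_{i'}G_{ii'}^2\le1/8 .
$$
Given $(s,T,P_j)$, the signs $h_i$ form a uniformly random balanced pattern on $P_j$. Hence $\mathrm Eh_ih_{i'}\le0$ for $i\ne i'$. The conditional mean of $Q_j\ge0$ is thus at most $Ls^2\sum_{i\in P_j}\lambda_i^2$, and
$$
\mathrm P(Q_j>1/8\mid s,T,P_j)\le8\sum_{i\in P_j}\min\{1,Ls^2\lambda_i^2\}.
$$
Let $\iota$ be a uniform element of $T^c$. Averaging, and using $q_s\le\tau/s$, gives
$$
\mathrm P(Q_j>1/8)\le\frac{16\tau}{|\mathcal S|}\,\mathrm E\sum_{s\in\mathcal S}\min\{1/s,\ Ls\lambda_\iota^2\}. \tag{16}
$$
Splitting the sum at $s=1/(\sqrt L\lambda)$ leaves two geometric series, so
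$$
\sum_{s\in\mathcal S}\min\{1/s,\ Ls\lambda^2\}\le4\sqrt L\,\lambda . \tag{17}
$$

The pixel $\iota$ is marginally uniform on $\{1,\dots,n\}$. In case 2, $\Sigma_0\succeq\sigma^2I$ gives $\mathrm E\lambda_\iota\le\|A\|_{\rm HS}^2/(n\sigma^2)$. In case 3, $\Sigma_0\succeq fAA^T+N$ gives $\mathrm E\lambda_\iota\le m/(fn)$.

In case 1 we also have $\sum_s1/s\le4\sqrt L$. We may therefore replace $\lambda$ by $\min\{1,\lambda\}$ on the right side of (17). By the Sherman–Morrison formula,
$$
\tfrac15\min\{1,\lambda_\iota\}\le\frac{g\lambda_\iota}{1+g\lambda_\iota}=g\,\mathbf a_\iota^T(\Sigma_0+g\mathbf a_\iota\mathbf a_\iota^T)^{-1}\mathbf a_\iota .
$$
The matrix being inverted depends only on $T'=T\cup\{\iota\}$, and it dominates $g\sum_{i\in T'}\mathbf a_i\mathbf a_i^T$. Given $T'$, the pixel $\iota$ is uniform in $T'$. So the right side has conditional mean at most $\operatorname{rank}(A)/|T'|\le2m/n$. Hence $\mathrm E\min\{1,\lambda_\iota\}\le10m/n$.

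In all three cases, (16) is at most $1/16$ when $c$ is small.

**One class for all matrices.** Multiply the inequality $Q_j>1/8$ by $(\det\Sigma_0)^2$. It becomes a polynomial inequality of degree at most $4n$ in the $2n^2$ entries of $(A,N)$. Apply Fact 4 for each $j$ and average over $j$. This yields $M\le Cn^3$ scenes such that, for all $(A,N)$ simultaneously, the fraction of pairs $(\pi_l,j)$ with $Q_j>1/8$ exceeds its expected value by at most $1/16$.

Take the uniform prior on these scenes and on $\beta$. Its support has at most $M2^k\le2^{R-1}$ elements, because $R\ge C\log n$. Under any of the three conditions, at least $7/8$ of the pairs are hidden. Lemma 4 finishes the proof. ∎

To prove Theorem 2, take
$$
f=\epsilon,\qquad g=\tfrac14,\qquad\mathcal S=\{2^{-j}\kappa:j\ge1\}\cap[s_{\min},\infty),\qquad q_s=\Big\lfloor\frac{\epsilon n}{4ks}\Big\rfloor,
$$
where $\epsilon\le s_{\min}\le1/2$. Since $R\kappa\le\epsilon n$ and $s\ge\epsilon$, we have $1\le q_s\le n/(4k)$ and
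$$
\frac{\epsilon n}{8k}\le sq_s\le\frac{\epsilon n}{4k}.
$$
Every intensity is at most $\epsilon+\kappa/2\le\kappa$, and the intensities sum to at most $\epsilon n+n/8+\epsilon n/4\le n$. So the signals lie in $\mathcal X_\kappa$. Also $(\sqrt{\epsilon+s}-\sqrt\epsilon)^2\ge s/6$, so the error in Lemma 5 is at least $\epsilon/768$. Finally, $|\mathcal S|\ge\frac12\log_2(\kappa/s_{\min})$.

For the bound on $m$, choose $s_{\min}=\max\{\epsilon,1/(2\sqrt L)\}$. Then $|\mathcal S|\ge c\log(2\kappa\min\{L,1/\epsilon\})$. If the claimed bound fails with a small enough constant, every realization of $A$ satisfies condition 1. The scheme then fails on some signal with probability at least $1/4$.

For the energy bound, choose $s_{\min}=\epsilon$. If that bound fails with a small enough constant, Markov's inequality shows that condition 2 holds with probability at least $1/2$. The scheme then fails on some signal with probability at least $1/8>0.1$.

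The union of the supports of the two priors is the required class. ∎

### D. Proofs of the corollaries

*Proof of Corollary 1.* For the upper bound, let $\epsilon=C(R\kappa/n+R\log(2\kappa)/m)$. If $\epsilon\le1/4$, apply Theorem 1 with $\mathcal C=\mathcal Q$. Otherwise use $\hat{\mathbf x}=0$, whose error is at most $1$.

For the lower bound, let $k=\lfloor\min\{R,n/\kappa\}\rfloor$. Consider the signals whose first $k$ intensities lie in $\{0.9\kappa,\kappa\}$ and whose other intensities vanish. By Lemma 1, every bit is hidden even if $X\mathbf w_1$ is observed in full. Lemma 4 gives $\epsilon^*\ge c\min\{1,R\kappa/n\}$.

Now put $\epsilon=\min\{1/4,\,cR\log(2\kappa)/m\}$ with $c$ small. If $\epsilon\ge R\kappa/n$, Theorem 2 gives $\epsilon^*\ge\epsilon/800$. Otherwise the previous bound already suffices. ∎

*Proof of Corollary 2.* The single-look matrix of Theorem 1 has $d_s=1$ at every level. It consists of pairs of rows, and different pairs have disjoint supports. Distribute these pairs among the looks, at most $\lfloor m/2\rfloor$ in each. The law of the data does not change, so Theorem 1 applies.

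For the converse we may assume $L\le R\log(2\kappa)/\epsilon\le n$, since otherwise there is nothing to prove. Use the single-look scenes of Theorem 2. In the proof of Lemma 5, replace $Q_j$ by the sum over the looks of its single-look values. Replace $\lambda_i$ by $\sum_\ell\lambda_{i,\ell}$, where $\lambda_{i,\ell}$ is computed from the matrix of look $\ell$.

Lemma 1 applies to the block diagonal covariance matrices. Since $\sum_\ell\lambda_{i,\ell}^2\le\lambda_i^2$, inequalities (16) and (17) hold with $1$ in place of $L$. Moreover,
$$
\mathrm E\min\{1,\lambda_\iota\}\le\sum_\ell\mathrm E\min\{1,\lambda_{\iota,\ell}\}\le10mL/n .
$$
The polynomial now has $2n^2L$ variables and degree at most $4nL$, so $Cn^4$ scenes suffice. The single-look bound therefore holds with $mL$ in place of $m$. ∎

### E. Proof of Theorem 3

**Upper bound.** The claim is trivial for $m<4$. Otherwise let
$$
d=\min\{\lceil\sqrt L/4\rceil,\lceil4n/m\rceil\}.
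$$
Then $d\le\min\{\sqrt L,\,5n/m,\,m/2\}$. Use $K=\lfloor m/(2d)\rfloor$ arrays as in Section II. Place a uniformly random set $\mathcal I$ of $N=\min\{n,Kd^2\}$ pixels in distinct cells. Since $Kd^2\ge md/4$, we have $N\ge md/5$. Let $\hat{\mathbf x}$ minimize $\sum_{i\in\mathcal I}(v_i^2-\hat u_i)^2$ over $\mathbf v\in\mathcal Q$.

For $\mathbf v\in\mathcal Q$, put $h_i=v_i^2-u_i$. The sum $\sum_{i\in\mathcal I}h_i\hat u_i$ is a quadratic form in the data. Its matrix has Hilbert–Schmidt norm at most $\|\mathbf h_{\mathcal I}\|/\sqrt L$ and operator norm at most $Cd/L$. The covariance matrix of the data has norm at most $2dx_{\max}^2$. By Fact 3 with $t=2R$, and a union bound,
$$
\sum_{i\in\mathcal I}h_i(\hat u_i-u_i)\le C\big(d\|\mathbf h_{\mathcal I}\|\sqrt{R/L}+d^2R/L\big)
$$
for all $\mathbf v\in\mathcal Q$, except with probability $2e^{-R}$. For $\mathbf v=\hat{\mathbf x}$, the left side is at least $\|\mathbf h_{\mathcal I}\|^2/2$. Hence $\|\mathbf h_{\mathcal I}\|^2\le Cd^2R/L$.

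If $N<n$, then $d<4n/m$, and so $d\ge\sqrt L/4$. In this case Fact 1 gives $\frac Nn\|\mathbf h\|^2\le2\|\mathbf h_{\mathcal I}\|^2+CR$ for all $\mathbf v\in\mathcal Q$, except with probability $e^{-R}$. Also $|h_i|\ge2x_{\min}|v_i-x_i|$. Whether $N<n$ or $N=n$, we obtain
$$
D(\hat{\mathbf x})\le\frac{Cd^2R}{NL}\le\frac{CdR}{mL}\le C\min\Big\{\frac R{m\sqrt L},\frac{nR}{m^2L}\Big\}.
$$
The bound $D(\hat{\mathbf x})\le x_{\max}^2$ always holds.

**Lower bound.** Put $\theta=n/(m\sqrt L)$. Apply Lemma 5 with $f=x_{\min}^2$, $g=0$, and the single scale
$$
s=c\min\{1,\theta\},\qquad q_s=\min\{\lceil\theta\rceil,\lfloor n/(4k)\rfloor\}.
$$
Then $\tau\le2c\theta$. For small $c$, condition 3 holds and the signals lie in $[x_{\min},x_{\max}]^n$. The error is at least a constant times $kq_ss^2/n$. This is of order $nR/(m^2L)$ if $\theta\le1$, and of order $\min\{1,R/(m\sqrt L)\}$ if $\theta>1$. ∎

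## VII. Conclusions

Speckle noise does not force the number of measurements to grow like $\sqrt n$. With a suitable sparse matrix, that number is proportional to the description length of the signal and logarithmic in its contrast. In the range (3), no matrix improves on it by more than a constant factor on the worst signal class, and the same is true of the sensing energy.

Our results leave three cases open. For unbounded contrast with several looks, we have not determined the optimum when $\epsilon\ll R\kappa/n$ or $L>R/\epsilon$. We have not treated matrices chosen adaptively from earlier looks. We have also allowed arbitrary matrices, and it remains to be seen how closely a fixed optical aperture with coded illumination can approach these limits.
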